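\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\spec}{\operatorname{Spec}}

\begin{document}

\title[Fundamental groups and arc lifting]{Fundamental groups and arc lifting\\ via open and closed subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koll\'ar's theorem on base change for proper, universally open morphisms that are surjective on $\pi_1$. It uses no quotients by equivalence relations. We also reprove his description of universally open morphisms in terms of arc lifting.
\end{abstract}
\maketitle

This note gives short proofs of two theorems of Koll\'ar \cite{Kol19}.
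\begin{itemize}
\item A proper, universally open morphism $X\to S$ of connected schemes is surjective on $\pi_1$ exactly when $X\times_SX$ is connected. It then stays so after every connected, proper, universally open base change.
\item A morphism of finite type $\CC$-schemes is universally open exactly when it lifts arcs.
\end{itemize}

The first is the main theorem, and its whole proof is in Section~\ref{sec.1}. The only hard step is to produce a finite \'etale cover of $S$ from a disconnected fiber product. Koll\'ar reduces to finite morphisms, divides $X$ by an equivalence relation using \cite[Lem.~17]{Kol12}, and factors the map from the quotient to $S$ as a universal homeomorphism followed by an \'etale morphism. For flat morphisms, such \'etale quotients were constructed by Ferrand \cite[4.1.1]{Fer19}; for covers of curves see also \cite{BKP24}. I know of no other proof in the general case.

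Here one observation replaces all three steps. An open and closed subset of $X\times_SY$ is a family, indexed by $Y$, of subsets of the fibers of $X\to S$. The subsets that occur in this family form a finite \'etale cover of $S$; see Proposition~\ref{slice.prop}. The idea of treating such subsets as points of a new space goes back to Grothendieck's construction of quotients inside Hilbert schemes; see \cite{Nit05}.

The second theorem is proved in Sections~\ref{sec.2}--\ref{sec.3}, which are not needed for the first. There a compactness argument in the manner of Floyd \cite{Flo50} takes the place of the triangulation of morphisms.

As in \cite{Kol19}, the schemes in Theorem~\ref{main.thm} are arbitrary Noetherian schemes.

\section{Fiber products and fundamental groups}\label{sec.1}

\begin{defn}\label{pi.defn}
A subset is {\it clopen} if it is open and closed. Connected spaces are nonempty. Geometric points have values in algebraically closed fields. For an $S$-scheme $X$ we write $X_T:=X\times_ST$, and $X^n_S$ for the $n$-fold fiber power.

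A morphism $g:X\to S$ of connected schemes is {\it $\pi_1$-surjective} if it induces a surjection of algebraic fundamental groups. We use this only in the following equivalent form \cite[V.6.9]{SGA1}.
\begin{enumerate}
\item $X\times_SS'$ is connected whenever $S'$ is connected, finite and \'etale over $S$.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Thm.~2]{Kol19}}]\label{main.thm}
For a proper, universally open morphism $g:X\to S$ of connected schemes, these six conditions are equivalent.
\begin{enumerate}
\item The morphism $g$ is $\pi_1$-surjective.
\item $X^2_S$ is connected.
\item $X^n_S$ is connected for at least one $n\geq 2$.
\item The number of connected components of $X^n_S$ is a bounded function of $n$.
\item $X\times_SY$ is connected whenever $Y$ is connected and $Y\to S$ is proper and universally open.
\item $X\times_SY\to Y$ is $\pi_1$-surjective for every $Y$ as in {\rm (5)}.
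\end{enumerate}
\end{thm}

\begin{say}[Two facts about the \'etale topology]\label{facts}
Besides (\ref{pi.defn}.1), the proof quotes only the following.
\begin{enumerate}
\item Let $X\to S$ be proper and $s\to S$ a geometric point. Every clopen subset of $X_s$ extends to a clopen subset of $X_U$, for some \'etale neighborhood $U$ of $s$.
\item An \'etale sheaf of sets on $S$ that is locally constant with finite values is represented by a finite \'etale $S$-scheme \cite[Tag 03RV]{Stacks}.
\end{enumerate}
The first is \cite[Tag 0A3T]{Stacks} for the sheaf $\ZZ/2$. It amounts to Stein factorization and the \'etale local splitting of finite morphisms. The second says that finite \'etale covers can be constructed \'etale locally. All of these tools are used in the original proof as well, and none of them involves open morphisms.
\end{say}

Openness enters only through the next lemma.

\begin{lem}\label{clopen.lem}
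Let $p:Z\to T$ be an open and closed map, and $A,B\subset Z$ clopen subsets with fibers $A_t,B_t$.
\begin{enumerate}
\item If $T$ is connected and $A\neq\emptyset$, then $p(A)=T$.
\item The set $\{t\in T: A_t=B_t\}$ is clopen.
\end{enumerate}
\end{lem}

Proof. Images of clopen sets are clopen. For (1) apply this to $A$, and for (2) to $(A\setminus B)\cup(B\setminus A)$. \qed
\medskip

The lemma applies to every base change of a proper, universally open morphism. We may use geometric fibers in it, since they map onto the ordinary fibers.

\begin{defn}
Let $W\subset X\times_SY$ be clopen and $s:\spec k\to S$ a geometric point. The fiber of $W\to Y$ over a point $y\in Y_s(k)$ is a clopen subset $W_y\subset X_s$. We call these subsets the {\it slices} of $W$ over $s$.
\end{defn}

\begin{prop}\label{slice.prop}
Let $X\to S$ and $Y\to S$ be proper and universally open, and $W\subset X\times_SY$ clopen. Then there are a finite \'etale morphism $S'\to S$ and a clopen subset $W'\subset X\times_SS'$ that has the same slices as $W$.
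\end{prop}

Proof. Fix a geometric point $s\to S$. The fiber $X_s$ has finitely many clopen subsets. By (\ref{facts}.1) there is a connected \'etale neighborhood $U$ of $s$ over which all of them extend. Choose one extension of each, and call these $B_1,\dots,B_r\subset X_U$.

Pull back $W$ and $B_i$ to $X\times_SY_U$, and let $Y_i\subset Y_U$ be the set of points over which they have the same fiber. It is clopen by (\ref{clopen.lem}.2). Now apply (\ref{clopen.lem}.1) to $Y_U\to U$. The complement of $\bigcup_iY_i$ has empty fiber over $s$, so it is empty. Discard the indices with $Y_i=\emptyset$. Each remaining $Y_i$ maps onto $U$. This shows the following.
\begin{enumerate}
\item Over every geometric point $t\to U$, the slices of $W$ are exactly the $(B_i)_t$.
\end{enumerate}

For $T$ \'etale over $S$ set
$$
F(T):=\{\mbox{clopen } B\subset X_T : \mbox{every geometric fiber of $B\to T$ is a slice of $W$}\}.
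$$
This is a sheaf, because clopen subsets correspond to idempotent functions, and geometric points lift along \'etale surjections.

Let $T$ be connected and \'etale over $U$. By (1), each $(B_i)_T$ lies in $F(T)$. Also by (1), any $B\in F(T)$ agrees with some $(B_i)_T$ over one point, so $B=(B_i)_T$ by (\ref{clopen.lem}.2). For $i\neq j$ the sets $B_i,B_j$ differ over $s$, hence over every point of $U$, again by (\ref{clopen.lem}.2). Thus $F|_U$ is the constant sheaf on the finite set $\{B_i\}$.

By (\ref{facts}.2), $F$ is represented by a finite \'etale $S'\to S$. Let $W'\in F(S')$ correspond to the identity of $S'$. Then $S'_U$ consists of one copy of $U$ for each $i$, and $W'$ restricts to $B_i$ over the $i$th copy. So $W'$ and $W$ have the same slices by (1). \qed

\begin{say}[Proof of Theorem~\ref{main.thm}]
Note that $g$ is surjective by (\ref{clopen.lem}.1), so the fiber products in the statement are nonempty.

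Assume that (5) holds. By induction every $X^n_S$ is connected, which gives (2), (3) and (4). If $Y'\to Y$ is a connected, finite \'etale cover, then $(X\times_SY)\times_YY'=X\times_SY'$ is connected, by (5) for $Y'\to S$. This gives (6), and the case $Y=S$ is (1).

Assume that (5) fails for some $Y$, and choose a clopen $W\subset X\times_SY$ such that $W$ and its complement are nonempty. Both map onto $Y$ by (\ref{clopen.lem}.1). Hence every slice of $W$ is a nonempty, proper subset of its fiber $X_s$.

Take $S'$ and $W'$ as in Proposition~\ref{slice.prop}. Since $W$ has slices, $S'\neq\emptyset$. If $S''$ is a connected component of $S'$, then $W'$ and its complement both meet $X\times_SS''$. So $X\times_SS''$ is disconnected. Thus (1) fails, and so does (6).

For the other conditions we use $X^2_S\times_SY$, as in \cite[Lem.~5]{Kol19}. Let $R\subset X^2_S$ be the set of pairs $(x_1,x_2)$ such that $W\to X$ has the same fiber over $x_1$ as over $x_2$. It is clopen, by (\ref{clopen.lem}.2) for $X^2_S\times_SY\to X^2_S$ and the two pull-backs of $W$. Choose a slice $W_y\subset X_s$ and points $x,x'\in X_s(k)$ with $x\in W_y$, $x'\notin W_y$. Then $(x,x)\in R$ and $(x,x')\notin R$. So any two of the points
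$$
(x,x_2,\dots,x_n),\qquad x_i\in\{x,x'\},
$$
are separated by one of the clopen sets $\operatorname{pr}_{1i}^{-1}(R)\subset X^n_S$. Thus $X^n_S$ has at least $2^{n-1}$ connected components, and (2), (3) and (4) fail. \qed
\end{say}

\begin{exmp}
The nodal curve of \cite[Exmp.~3]{Kol19} shows why Proposition~\ref{slice.prop} needs $Y\to S$ to stay open after \'etale base change. Let $S$ be a complex nodal cubic, $Y$ its normalization and $X\to S$ a connected \'etale double cover. Let $W$ be one of the two sections of $X\times_SY\to Y$. It has one slice over each smooth point of $S$. It has two over the node, since it does not descend to a section of $X\to S$. So the number of slices is not locally constant.
\end{exmp}

\section{Quasi-sections of universally open maps}\label{sec.2}

From now on schemes are of finite type over $\CC$, points are closed points, and $X(\CC)$ carries the Euclidean topology.

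\begin{say}[Standard results]\label{std}
Let $g:X\to Y$ be a morphism.
\begin{enumerate}
\item The function $x\mapsto\dim_xX_{g(x)}$ is upper semicontinuous \cite[Tag 02FZ]{Stacks}.
\item If $x$ is isolated in its fiber, then there are an \'etale $(U,u)\to(Y,g(x))$ and an open $V\subset X_U$ such that $V\to U$ is finite and $(x,u)$ is the unique point of $V$ over $u$ \cite[Tag 02LK]{Stacks}.
\item If $X_T\to T$ is open for every $T\to Y$ of finite type, then $g$ is universally open \cite[8.10.2]{EGA4}.
\item If $g$ is \'etale then $g(\CC)$ is a local homeomorphism, and if $g$ is finite then $g(\CC)$ is closed. A constructible set is Zariski open if its $\CC$-points form a Euclidean open set. See \cite[XII, \S\S2--3]{SGA1}.
\end{enumerate}
\end{say}

The subscheme $Z$ below is the one used in \cite[18.2--3]{Kol19}. We check its openness directly in the Euclidean topology.

\begin{prop}\label{qsec.prop}
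Let $g:X\to Y$ be universally open. Every point $x\in X$ lies on a locally closed, affine subscheme $Z\subset X$ such that $Z(\CC)\to Y(\CC)$ is open and has finite fibers.
\end{prop}

Proof. We may replace $X$ by any affine neighborhood of $x$. Set $n:=\dim_xX_{g(x)}$. Choose $n$ regular functions whose common zero set $H$ meets $X_{g(x)}$ with $x$ as an isolated point. By (\ref{std}.1), after shrinking $X$, the fibers of $H\to Y$ are finite and those of $g$ have dimension $\leq n$. Then $X^{(n)}:=\{z\in X:\dim_zX_{g(z)}=n\}$ is closed. Set $Z:=H\cap X^{(n)}$ and fix any $z\in Z$.
\medskip

{\it Claim \ref{qsec.prop}.1.} Let $(C,c)\to(Y,g(z))$ be a morphism from a smooth, connected curve. Then $(z,c)$ is not an isolated point of $Z_C$.
\medskip

Proof. The fiber of $X_C\to C$ over $c$ has an $n$-dimensional irreducible component through $(z,c)$. Let $D$ be an irreducible component of $X_C$ that contains it. Since $X_C\to C$ is open, $D$ dominates $C$, so $\dim D\geq n+1$. The fibers of $D\to C$ then have dimension $\geq n$ at each of their points, so $D$ maps into $X^{(n)}$. Hence $Z_C$ contains the set $D\cap H_C$. This set is cut out of $D$ by $n$ equations, so it has dimension $\geq 1$ at $(z,c)$. \qed
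\medskip

Apply (\ref{std}.2) to $z\in Z\to Y$ to get a finite morphism $q:V\to U$. Suppose that the closed set $q(V)$ is not a Zariski neighborhood of $u$. Then some irreducible curve through $u$ is not contained in $q(V)$. Let $(C,c)\to(U,u)$ be its normalization. Then $V\times_UC$ is a finite, open subset of $Z_C$ containing $(z,c)$, contrary to the Claim.

So, after shrinking $U$, we may assume that $q$ is surjective. Let $G\subset V(\CC)$ be an open neighborhood of $(z,u)$. The set $q\bigl(V(\CC)\setminus G\bigr)$ is closed and misses $u$, and its complement lies in $q(G)$. Thus $q(G)$ is a neighborhood of $u$. Since $U(\CC)\to Y(\CC)$ is a local homeomorphism, $Z(\CC)\to Y(\CC)$ is open at $z$. \qed

\section{Arc lifting in the Euclidean topology}\label{sec.3}

\begin{defn}
A continuous map $h:M\to N$ {\it lifts arcs} if, for every path $\gamma:[0,1]\to N$ and every $m\in M$ over $\gamma(0)$, there are $\epsilon>0$ and a path $\gamma':[0,\epsilon]\to M$ with $\gamma'(0)=m$ and $h\circ\gamma'=\gamma|_{[0,\epsilon]}$.
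\end{defn}

\begin{thm}[{\cite[Thm.~31]{Kol19}}]\label{arc.thm}
For a morphism $g:X\to Y$ of finite type $\CC$-schemes, these three conditions are equivalent.
\begin{enumerate}
\item $g$ is universally open.
\item $g(\CC)$ is open.
\item $g(\CC)$ lifts arcs.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) was proved earlier by Moret-Bailly \cite{MB12}, over any algebraically closed field with a nontrivial absolute value. We follow him for (2) $\Rightarrow$ (1). The next lemma is a case of the lifting theorem of Sto\"{\i}low and Floyd; see \cite{Flo50} and \cite[Sec.~3]{LP20}. We use Floyd's idea of subdividing the interval. Since the fibers are finite, Tychonoff's theorem can replace his limits of continua.

\begin{lem}\label{lift.lem}
Let $h:M\to N$ be a continuous, open map with finite fibers between locally compact Hausdorff spaces. Then $h$ lifts arcs.
\end{lem}

Proof. The hypotheses are preserved by base change along $\gamma$. So we may assume that $N=[0,1]$, and we need a section near $0$ through $m$. Choose a relatively compact, open neighborhood $O$ of $m$ whose boundary misses $h^{-1}(0)$. Then $h(\partial O)$ misses some interval $[0,\epsilon]$, so $K:=O\cap h^{-1}[0,\epsilon]$ is compact. For $0\leq a\leq b\leq\epsilon$, let $K_{[a,b]}$ be the part of $K$ over $[a,b]$. The map $K_{[a,b]}\to[a,b]$ is open and closed.

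Call $v\in K_a$ and $w\in K_b$ {\it linked} if no clopen subset of $K_{[a,b]}$ separates them. Every $v\in K_a$ is linked to some point of $K_b$. Otherwise a finite intersection of clopen sets would contain $v$ and miss $K_b$, contrary to (\ref{clopen.lem}.1). For points over $a\leq b\leq c$, being linked is transitive, since clopen subsets of $K_{[a,c]}$ restrict to clopen subsets of $K_{[a,b]}$ and $K_{[b,c]}$.

Given $0=t_0<\dots<t_r\leq\epsilon$, we can therefore choose pairwise linked points $\sigma(t_i)\in K_{t_i}$, one after the other, starting with $\sigma(0)=m$. The product $\prod_tK_t$ of nonempty finite sets is compact. So there is a set-theoretic section $\sigma:[0,\epsilon]\to K$, with $\sigma(0)=m$, all of whose values are pairwise linked.

To see that $\sigma$ is continuous at $t$, let $G$ be a neighborhood of $\sigma(t)$. Choose disjoint open sets $G'\subset G$ and $G''$ that contain $\sigma(t)$ and $K_t\setminus\{\sigma(t)\}$, respectively. As $K$ is compact, $G'\cup G''$ contains the part of $K$ over some interval $J$ that is a neighborhood of $t$ in $[0,\epsilon]$. Over $J$ the set $G'$ is clopen, so $\sigma(J)\subset G'\subset G$. \qed

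\begin{say}[Proof of Theorem~\ref{arc.thm}]
All three conditions are local on $Y$, so we may assume that $Y$ is affine.

Assume (1) and fix $x\in X$. Take $Z\ni x$ as in Proposition~\ref{qsec.prop}. By Lemma~\ref{lift.lem}, $Z(\CC)\to Y(\CC)$ lifts arcs. This gives (3).

Assume (3), and suppose that $g(G)$ is not a neighborhood of $g(x)$ for some Euclidean neighborhood $G$ of a point $x$. As $Y(\CC)$ is locally path-connected, $g(x)$ has a basis $N_1\supset N_2\supset\cdots$ of path-connected neighborhoods. Pick $y_i\in N_i\setminus g(G)$ and join $y_{i+1}$ to $y_i$ inside $N_i$. This defines a path $\gamma$ with $\gamma(0)=g(x)$ and $\gamma(1/i)=y_i$. A lift $\gamma'$ starting at $x$ has $\gamma'(1/i)\in G$ for large $i$, a contradiction. This gives (2).

Assume (2) and let $T\to Y$ be of finite type. Then $X_T(\CC)\to T(\CC)$ is open, being a topological base change of $g(\CC)$. The image of a Zariski open subset of $X_T$ is thus Euclidean open. It is constructible by Chevalley's theorem, hence Zariski open by (\ref{std}.4). Now (\ref{std}.3) gives (1). \qed
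\end{say}

\begin{thebibliography}{BKP24}

\bibitem[BKP24]{BKP24}
I.~Biswas, M.~Kumar and A.~J.~Parameswaran, \emph{Ramified covering maps of singular curves and stability of pulled back bundles}, arXiv:2401.01635.

\bibitem[EGA4]{EGA4}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Fer19]{Fer19}
D.~Ferrand, \emph{Un adjoint}, arXiv:1902.05296.

\bibitem[Flo50]{Flo50}
E.~E.~Floyd, \emph{Some characterizations of interior maps}, Ann. of Math. (2) \textbf{51} (1950), 571--575.

\bibitem[Kol12]{Kol12}
J.~Koll\'ar, \emph{Quotients by finite equivalence relations}, with an appendix by C.~Raicu, Current developments in algebraic geometry, MSRI Publ. 59, Cambridge Univ. Press, 2012.

\bibitem[Kol19]{Kol19}
J.~Koll\'ar, \emph{Fundamental groups and path lifting for algebraic varieties}, arXiv:1906.11816.

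\bibitem[LP20]{LP20}
R.~Luisto and P.~Pankka, \emph{Sto\"{\i}low's theorem revisited}, Expo. Math. \textbf{38} (2020); arXiv:1701.05726.

\bibitem[MB12]{MB12}
L.~Moret-Bailly, \emph{Un th\'eor\`eme de l'application ouverte sur les corps valu\'es alg\'ebriquement clos}, Math. Scand. \textbf{111} (2012); arXiv:1010.0341.

\bibitem[Nit05]{Nit05}
N.~Nitsure, \emph{Construction of Hilbert and Quot schemes}, arXiv:math/0504590.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
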